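\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random multipliers]{Random multipliers of the Drury--Arveson space\\ and of weighted Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study power series with random signs as multipliers of complete Pick spaces.
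We show that such a series is almost surely a multiplier as soon as the norms of its homogeneous parts satisfy the entropy condition of Marcus and Pisier.
The estimate is independent of the dimension, and in the Drury--Arveson space no weaker condition on these norms will do.
We also identify the increasing doubling weights $\beta$ for which every function in the associated Dirichlet space on the ball becomes a multiplier after randomization. They are those with
\[
\sum_{n\ge1}\frac{1}{n\beta_n}<\infty.
\]
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le d\le\infty$, and let $\BB_d$ be the open unit ball of $\CC^d$ (of $\ell^2$ if $d=\infty$).
The \emph{Drury--Arveson space} $H^2_d$ is the Hilbert space of holomorphic functions on $\BB_d$ with reproducing kernel $1/(1-\langle z,w\rangle)$.
Given a holomorphic function with homogeneous expansion $f=\sum_{n\ge0}f_n$, and independent random signs $(\eps_n)$, we set
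\[
f^\eps:=\sum_{n\ge0}\eps_nf_n.
\]
A function $\phi$ is a \emph{multiplier} of a Hilbert function space $\cH$ if $\phi\cH\subset\cH$, and $\|\phi\|_{M(\cH)}$ then denotes the norm of multiplication by $\phi$.
We ask when $f^\eps$ is almost surely a multiplier.

If $d=1$, then $H^2_d$ is the Hardy space, whose multipliers are the bounded holomorphic functions.
Paley and Zygmund \cite{PZ} showed that $f^\eps$ is almost surely bounded if $\sum\|f_n\|^2(\log n)^a<\infty$ for some $a>1$, and that $a=1$ is not enough.
Their criterion was refined by Salem and Zygmund \cite{SZ}.
The definitive answer, an entropy condition on the sequence $(\|f_n\|)$, was obtained by Marcus and Pisier \cite{MP}, building on work of Dudley and Fernique.

If $d\ge2$, then the multiplier norm is no longer controlled by the supremum norm \cite{Ar}.
For finite $d$ the multipliers can be described by means of Carleson measures \cite{ARS}, but this description involves derivatives of an order that grows with $d$.
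Even for the supremum norm, the usual argument with a net in the sphere \cite{Ka} costs a factor $\sqrt d$.

In smaller spaces the picture changes.
Given a non-decreasing sequence $\beta=(\beta_n)_{n\ge0}$ of positive numbers, the \emph{weighted Dirichlet space} $\cH_\beta$ consists of those $f\in H^2_d$ for which
\[
\|f\|_\beta^2:=\sum_{n\ge0}\beta_n\|f_n\|_{H^2_d}^2<\infty.
\]
Cochran, Shapiro and Ullrich \cite{CSU} discovered that, when $d=1$ and $\beta_n=(n+1)^a$ with $0<a\le1$, \emph{every} $f\in\cH_\beta$ has the property that $f^\eps$ is almost surely a multiplier of $\cH_\beta$.
Sufficient conditions for power weights on balls of finite dimension were given by Hu and Shi \cite{HS}, and non-Hilbertian Dirichlet spaces on the disk are treated in \cite{CGP,Li}.
A different model of random multipliers of $H^2_d$ appears in \cite{Pa}.

This work leaves two problems open, though we have not seen them formally posed in print.
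\begin{itemize}
\item Which conditions on the norms $\|f_n\|$ guarantee that $f^\eps$ is almost surely a multiplier of $H^2_d$?
\item For which weights $\beta$ does the theorem of Cochran, Shapiro and Ullrich hold?
\end{itemize}

We shall solve the first problem in full and the second for all doubling weights, in every dimension including $d=\infty$.
The answer to the first is exactly the condition of Marcus and Pisier.
That condition turns out to be sufficient, with an absolute constant, in every complete Pick space with circular symmetry.
The answer to the second is $\sum 1/(n\beta_n)<\infty$.
Both results come from a Khintchine inequality on Fock space that holds uniformly over all vectors.
We end with an estimate for random sums of non-homogeneous multipliers.
We do not characterize the individual functions $f\in H^2_d$ for which $f^\eps$ is almost surely a multiplier; this is left as a question in \S\ref{S:general}.

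\section{Random Fourier series}

Let $m$ be normalized Lebesgue measure on $\TT=\mathbb R/2\pi\mathbb Z$.
Throughout, $C$ denotes an absolute constant, which may change from line to line.

Given a non-negative sequence $c=(c_n)_{n\ge0}\in\ell^2$, we write
\[
\delta(\theta):=\Bigl(\sum_{n\ge0}c_n^2|e^{in\theta}-1|^2\Bigr)^{1/2},
\qquad
\mu(t):=m\{\theta:\delta(\theta)\le t\},
\]
and we define the \emph{entropy integral}
\[
\cI(c):=\|c\|_2+\int_0^\infty\Bigl(\log\frac1{\mu(t)}\Bigr)^{1/2}\,dt.
\]
Since $\delta$ is continuous and $\delta(0)=0$, we have $\mu(t)>0$ for all $t>0$.
The integrand vanishes for $t\ge2\|c\|_2$, and it increases with $c$.
Hence $\cI$ is monotone, and, if $\cI(c)<\infty$, then the entropy integrals of the tails of $c$ tend to zero.

The following is the theorem of Marcus and Pisier \cite{MP}; see also \cite[Chapter~13]{LT}.
We shall need it only to prove that our conditions are necessary.

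\begin{theorem}\label{T:MP}
The series $\sum\eps_nc_nz^n$ is almost surely bounded on the unit disk if and only if $\cI(c)<\infty$.
\end{theorem}

We shall also use two standard facts \cite{Ka,LT}.
First, a series $\sum\eps_nx_n$ in a Banach space that converges in mean converges almost surely.
Second, all mixed moments of the $\eps_n$ are non-negative, and, for real $c_n$,
\begin{equation}\label{E:moments}
\EE\Bigl(\sum_n\eps_nc_n\Bigr)^{4k}\le(4k-1)!!\,\|c\|_2^{4k}\le(2k)^{2k}\|c\|_2^{4k}
\qquad(k\ge1).
\end{equation}

\section{Fock space and complete Pick spaces}\label{S:Fock}

Fix a countable alphabet in which each letter $i$ carries an integer $\nu_i\ge1$.
The \emph{degree} of a word is the sum of the $\nu_i$ over its letters.
The \emph{Fock space} $\cF$ is the Hilbert space having the words as an orthonormal basis.
We write $\Omega$ for the empty word and $\cF_n$ for the closed span of the words of degree $n$. Thus $\cF_0=\CC\Omega$.

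Let $L_x$ denote concatenation on the left by $x$.
If $w,w'$ are words and $\deg w\le\deg w'$, then $L_w^*L_{w'}$ equals $L_{w''}$ when $w'=ww''$, and is zero otherwise.
By linearity and continuity, it follows that $L_x^*L_x=\|x\|^2I$ for $x\in\cF_n$, and that
\begin{equation}\label{E:contract}
x\in\cF_n,\quad y\in\cF_{n+l}
\quad\Longrightarrow\quad
L_x^*L_y=L_z\text{ for some }z\in\cF_l.
\end{equation}
We say that $x$ and $L_x$ have degree at most $N$ if $x\in\cF_0\oplus\dots\oplus\cF_N$.
In this case, by the Cauchy--Schwarz inequality,
\begin{equation}\label{E:crude}
\|L_x\|\le(N+1)^{1/2}\|x\|.
\end{equation}

Let $\cP$ be the algebra of all $L_x$ of finite degree, and let $\cT:=\cP+\cP^*$.
The elements of $\cT$ are multi-Toeplitz operators in the sense of Popescu \cite{Po}.
By \eqref{E:contract}, we have $P^*Q\in\cT$ whenever $P,Q\in\cP$.

Let $U_\theta$ be the unitary operator that equals $e^{in\theta}I$ on $\cF_n$, and set $A_\theta:=U_\theta AU_\theta^*$.
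Each $A\in\cT$ is uniquely a finite sum $\sum_{n\in\mathbb Z}A^{[n]}$ with $(A^{[n]})_\theta=e^{in\theta}A^{[n]}$.
Here $A^{[n]}\in\cP$ for $n>0$, and $A^{[0]}=\langle A\Omega,\Omega\rangle I$.
Taking $A=P^*P$, we obtain
\begin{equation}\label{E:average}
\int_\TT\|P_\theta v\|^2\,dm(\theta)=\|P\Omega\|^2\|v\|^2
\qquad(P\in\cP,\ v\in\cF).
\end{equation}
We define a linear map $\Pi:\cT\to\cP$ and a norm $|\cdot|$ on $\cT$ by
\[
\Pi A:=\tfrac12A^{[0]}+\sum_{n>0}A^{[n]},
\qquad
|A|:=\sum_{n}\|A^{[n]}\|.
\]
If $A$ is self-adjoint, then $A=\Pi A+(\Pi A)^*$.
Also $\|A\|\le|A|$, $|\Pi A|\le|A|$ and $|P^*Q|\le|P|\,|Q|$.

Now let $\cH$ be a Hilbert space of holomorphic functions on a balanced domain in $\CC^d$ or $\ell^2$.
We call $\cH$ a \emph{circular complete Pick space} if its kernel has the form
\[
k(z,\zeta)=\frac{1}{1-\sum_ib_i(z)\overline{b_i(\zeta)}},
\]
where each $b_i$ is a homogeneous polynomial of degree $\nu_i\ge1$.
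For $H^2_d$ we take $b_i(z)=z_i$.
The classical Dirichlet space is another example; see \cite{AM} for the general theory.

For a word $w=i_1\cdots i_r$, put $b^w:=b_{i_1}\cdots b_{i_r}$.
Since $k(z,\zeta)=\sum_wb^w(z)\overline{b^w(\zeta)}$, the assignment $w\mapsto b^w$ extends to a co-isometry $\pi:\cF\to\cH$, and $\pi(L_xv)=(\pi x)(\pi v)$.
The map $\pi$ takes $\cF_n$ to functions homogeneous of degree $n$, so its kernel is a graded subspace.
Hence the isometry $\pi^*$ takes homogeneous functions of degree $n$ into $\cF_n$.
Finally, if $x$ has finite degree and $f=\pi x$, then
\begin{equation}\label{E:lift}
\|fg\|_\cH\le\|L_x\pi^*g\|\quad(g\in\cH),
\qquad\text{and so}\qquad
\|f\|_{M(\cH)}\le\|L_x\|.
\end{equation}

\section{A uniform Khintchine inequality}

All our estimates for $f^\eps$ rest on the next theorem.

\begin{theorem}\label{T:Khintchine}
Let $y_n\in\cF_n$ for $0\le n\le N$, with $\sigma^2:=\sum\|y_n\|^2>0$.
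Set $Y:=\sum\eps_nL_{y_n}$ and
\[
Z:=\sup_{\|v\|=1}\int_\TT\exp\Bigl(\frac{\|Y_\theta v\|^2}{32\sigma^2}\Bigr)\,dm(\theta).
\]
Then $\EE Z\le13$.
\end{theorem}

\begin{remarks}
(1) What matters is that the supremum lies inside the expectation.
With a single letter this makes no difference: $\|Y_\theta v\|^2$ is then an average of the squared modulus of one trigonometric polynomial, and Jensen's inequality disposes of $v$.
With several letters no such polynomial is available.

(2) The proof truncates a formal factorization $I-sY^*Y=O^*O$ with $O$ analytic.
Factorizations of positive multi-Toeplitz operators are due to Popescu \cite{Po}, and the construction of a spectral factor by iterated projections goes back to Wiener and Masani \cite{WM}.
We shall not need the series to converge.
\end{remarks}

\begin{proof}
We may suppose that $\sigma=1$. Put $c_n:=\|y_n\|$, and define random elements of $\cP$ by
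\[
B_1:=\Pi(Y^*Y),
\qquad
B_k:=\Pi\Bigl(\sum_{i+j=k}B_i^*B_j\Bigr)\quad(k\ge2),
\]
where $i,j\ge1$.

We first estimate these operators on $\Omega$.
Expanding the recursion, we can write
\[
B_k=\sum_{\mathbf n}\eps_{n_1}\cdots\eps_{n_{2k}}B_{k,\mathbf n},
\]
where $\mathbf n=(n_1,\dots,n_{2k})$ runs over $\{0,\dots,N\}^{2k}$, and the $B_{k,\mathbf n}\in\cP$ are not random.
Explicitly, $B_{1,\mathbf n}=\Pi(L_{y_{n_1}}^*L_{y_{n_2}})$ and $B_{k,\mathbf n}=\sum_{i+j=k}\Pi(B_{i,\mathbf n'}^*B_{j,\mathbf n''})$, where $\mathbf n'$ consists of the first $2i$ entries of $\mathbf n$, and $\mathbf n''$ of the rest.
By induction,
\[
|B_{k,\mathbf n}|\le\gamma_k\,c_{n_1}\cdots c_{n_{2k}},
\]
where $\gamma_1=1$ and $\gamma_k=\sum_{i+j=k}\gamma_i\gamma_j$.
These are the Catalan numbers, and $\gamma_k\le4^{k-1}$.
We now expand $\|B_k\Omega\|^2$ and take expectations term by term.
As the mixed moments of the signs are non-negative, \eqref{E:moments} gives
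\begin{equation}\label{E:Bk}
\EE\|B_k\Omega\|^2\le\gamma_k^2\,\EE\Bigl(\sum_n\eps_nc_n\Bigr)^{4k}\le\frac{(8k)^{2k}}{16}.
\end{equation}

Next, fix $p\ge1$, and set $s:=1/(32p)$ and $O:=I-\sum_{k=1}^ps^kB_k$.
The operators to which $\Pi$ was applied in defining $B_k$ are self-adjoint, so they equal $B_k+B_k^*$.
Therefore the terms of order $2,\dots,p$ in $O^*O$ cancel, leaving
\[
O^*O=I-sY^*Y+\sum_{(i,j)\in\Delta_p}s^{i+j}B_i^*B_j,
\]
where $\Delta_p:=\{(i,j):1\le i,j\le p,\ i+j>p\}$.
The left-hand side is a positive operator. Conjugating by $U_\theta$, we deduce that, for each unit vector $v$,
\[
s\|Y_\theta v\|^2-1\le\sum_{(i,j)\in\Delta_p}s^{i+j}\|(B_i)_\theta v\|\,\|(B_j)_\theta v\|.
\]
By \eqref{E:average} and the Cauchy--Schwarz inequality, the integral over $\TT$ of the right-hand side is at most
\[
R_p:=\sum_{(i,j)\in\Delta_p}s^{i+j}\|B_i\Omega\|\,\|B_j\Omega\|,
\]
which does not depend on $v$.
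Markov's inequality now yields
\begin{equation}\label{E:tail}
m\{\theta:\|Y_\theta v\|^2>32(p+1)\}\le pR_p.
\end{equation}
Moreover, since $8ps=1/4$, the estimate \eqref{E:Bk} shows that
\[
\EE R_p\le\frac1{16}\sum_{(i,j)\in\Delta_p}4^{-(i+j)}\le\frac{p\,4^{-p}}{48}.
\]

To finish, we split $\TT$ according to the size of $\|Y_\theta v\|^2$.
By \eqref{E:tail}, we have $Z\le e^2+\sum_{p\ge1}e^{p+2}pR_p$, and hence
\[
\EE Z\le e^2+\frac{e^2}{48}\sum_{p\ge1}p^2(e/4)^p<13.
\qedhere
\]
\end{proof}

We record two consequences. The second contains a dimension-free form of the Salem--Zygmund inequality.

\begin{corollary}\label{C:set}
Let $Y$ and $\sigma$ be as above, and let $A\subset\TT$ have positive measure. Then
\[
\EE\Bigl\|\frac1{m(A)}\int_AY_\theta\,dm(\theta)\Bigr\|\le\sigma\Bigl(32\log\frac{13}{m(A)}\Bigr)^{1/2}.
\]
\end{corollary}

\begin{proof}
By Jensen's inequality, the mean of $\|Y_\theta v\|^2$ over $A$ is at most $32\sigma^2\log(Z/m(A))$ for every unit vector $v$.
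The square of the norm in question obeys the same bound. It remains to note that $\EE\log Z\le\log13$.
\end{proof}

\begin{corollary}\label{C:degree}
Let $q$ be a polynomial in a circular complete Pick space $\cH$.
There is a random variable $\Lambda\ge1$ with $\EE\Lambda\le4$ such that
\[
\|q^\eps g\|_\cH^2\le64\Lambda\log(2\pi N)\,\|q\|_\cH^2\|g\|_\cH^2
\]
for all $N\ge1$ and all $g\in\cH$, provided that either $q$ or $g$ is a polynomial of degree less than $N$.
\end{corollary}

\begin{proof}
We may suppose that $q$ and $g$ have norm one.
Take $y_n:=\pi^*q_n$ and $v:=\pi^*g$, and let
\[
G(\theta):=\|Y_\theta v\|^2=\|YU_{-\theta}v\|^2.
\]
In either case, $G$ is a trigonometric polynomial of degree less than $N$.
By Bernstein's inequality, $G\ge\frac12\max G$ on an arc of measure $1/(2\pi N)$.
It follows that $\max G\le64\log(2\pi NZ)$.
By \eqref{E:lift} we have $\|q^\eps g\|_\cH^2\le G(0)$, so $\Lambda:=1+\log Z$ has the required properties.
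\end{proof}

\section{Extension of the Marcus--Pisier theorem}

We can now prove our main result.

\begin{theorem}\label{T:main}
Let $\cH$ be a circular complete Pick space, let $f\in\cH$, and let $c_n:=\|f_n\|_\cH$.
If $\cI(c)<\infty$, then $\sum\eps_nf_n$ converges almost surely in multiplier norm, and
\[
\EE\|f^\eps\|_{M(\cH)}\le C\,\cI(c),
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{remarks}
(1) The proof bounds the norm of the lifted operator on $\cF$, so the same estimate holds for random series in non-commuting variables.

(2) In $H^2_d$ we may instead give each monomial $z^\alpha$ its own random sign.
Inserting a further sign for each degree does not change the law of the series, so it suffices to condition on the first family of signs.

(3) The chaining below, which averages over balls for the metric $\delta$, is in the spirit of the description of random Fourier series as sums of convolutions in \cite[Chapter~VI]{MP}.
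\end{remarks}

\begin{proof}
It is enough to prove the estimate when $f$ is a non-zero polynomial.
Indeed, applied to blocks of the series, it then shows that the partial sums are Cauchy in mean.

Let $x_n:=\pi^*f_n$, let $X:=\sum\eps_nL_{x_n}$, and let $\sigma:=\|c\|_2$.
By \eqref{E:lift}, it suffices to estimate $\EE\|X\|$.
For $k\ge0$, set
\[
A_k:=\{\theta:\delta(\theta)\le2^{1-k}\sigma\},
\qquad
h_k(n):=\frac1{m(A_k)}\int_{A_k}e^{in\theta}\,dm(\theta),
\]
and write $\mathcal A_kP$ for the mean of $P_\theta$ over $A_k$.
Then
\[
X-\mathcal A_kX=\sum_n\eps_nL_{(1-h_k(n))x_n}.
\]
This is a sum of the kind considered in Theorem~\ref{T:Khintchine}. By Minkowski's inequality,
\[
\Bigl(\sum_n|1-h_k(n)|^2c_n^2\Bigr)^{1/2}\le\frac1{m(A_k)}\int_{A_k}\delta\,dm\le2^{1-k}\sigma.
\]
In particular $\mathcal A_kX\to X$ as $k\to\infty$.
Also $A_0=\TT$, so $\|\mathcal A_0X\|=c_0$.

Since the operations $\mathcal A_k$ commute, we have
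\[
\mathcal A_{k+1}X-\mathcal A_kX=\mathcal A_{k+1}(X-\mathcal A_kX)-\mathcal A_k(X-\mathcal A_{k+1}X).
\]
We apply Corollary~\ref{C:set} to each term on the right, noting that $m(A_k)\ge m(A_{k+1})=\mu(2^{-k}\sigma)$.
Summing over $k$, we find that
\[
\EE\|X\|\le c_0+\sum_{k\ge0}3\cdot2^{-k}\sigma\Bigl(32\log\frac{13}{\mu(2^{-k}\sigma)}\Bigr)^{1/2}.
\]
As $\mu$ is non-decreasing, the right-hand side is at most $C\,\cI(c)$.
\end{proof}

This solves the first problem of the introduction.

\begin{theorem}\label{T:DA}
Let $1\le d\le\infty$, and let $c\in\ell^2$ be a non-negative sequence.
The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\cI(c)<\infty$;
\item[\rm(ii)] $f^\eps$ is almost surely a multiplier of $H^2_d$ whenever $\|f_n\|\le c_n$ for all $n$;
\item[\rm(iii)] $f^\eps$ is almost surely bounded whenever $\|f_n\|\le c_n$ for all $n$.
\end{itemize}
\end{theorem}

\begin{proof}
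That (i) implies (ii) follows from Theorem~\ref{T:main} and the monotonicity of $\cI$.
Multipliers are bounded, so (ii) implies (iii).
Finally, if (iii) holds, then we take $f_n:=c_nz_1^n$ and apply Theorem~\ref{T:MP}.
\end{proof}

One might suspect that (ii) and (iii) are equivalent for each single function $f$.
This is false, as the next example shows.

\begin{theorem}\label{T:example}
There exists $f\in H^2_2$ such that $f^\eps$ is bounded for every choice of signs, but almost surely is not a multiplier of $H^2_2$.
\end{theorem}

\begin{proof}
The monomials are orthogonal in $H^2_2$, and $\|z_1^Mz_2^r\|^2=\binom{M+r}{r}^{-1}$.
Let $e:=z_1^Mz_2^r/\|z_1^Mz_2^r\|$, with $r\ge1$ fixed.
Then $\|z_1^le\|\le1$ for all $l$. As $M\to\infty$, we have $\|z_1^le\|\to1$ for each $l$, while $\sup_{\BB_2}|e|^2$ tends to $\exp(-r)\,r^r/r!$, which is at most $r^{-1/2}$.

Let $l_j:=2^{j^4}$ and $r_j:=l_j^4$.
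Choose $K_j$ so large that, for each $P=\sum_{l<l_j}\pm z_1^l$, there is a non-zero polynomial $g(z_1)$ with $\deg(Pg)<K_j$ and $\|Pg\|\ge\frac12\|P\|_\infty\|g\|$.
Let $e_j$ be a monomial as above, with $r=r_j$, and with $M$ so large that $\sup|e_j|\le2/l_j$ and $\|e_jq\|\ge\frac12\|q\|$ for all $q(z_1)$ of degree less than $K_j$.
We may also arrange that all the monomials in
\[
f:=\sum_{j\ge1}\frac{e_j}{j\sqrt{l_j}}\sum_{l<l_j}z_1^l
\]
have different degrees.
Then $\|f\|^2\le\sum j^{-2}$, and the series converges absolutely and uniformly on $\BB_2$.

We have $f^\eps=\sum_je_jP_j/(j\sqrt{l_j})$, where $P_j$ has $l_j$ independent signs as coefficients.
After multiplication by a function of $z_1$, the terms of this sum are orthogonal, because they carry different powers of $z_2$. Hence
\[
\|f^\eps\|_{M(H^2_2)}\ge\frac{\|P_j\|_\infty}{4j\sqrt{l_j}}\qquad(j\ge1).
\]
By \cite{SZ}, there is a constant $a>0$ such that $\|P_j\|_\infty\ge a(l_j\log l_j)^{1/2}$ with probability tending to one.
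As $(\log l_j)^{1/2}/j\to\infty$, the result follows.
\end{proof}

\section{Weighted Dirichlet spaces}

We turn to the second problem. In this section, $\|\cdot\|$ is the norm of $H^2_d$.

\begin{theorem}\label{T:CSU}
Let $1\le d\le\infty$, and let $\beta$ be a non-decreasing positive sequence such that $\beta_{2n+1}\le K\beta_n$ for some $K$ and all $n\ge0$.
The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\sum_{n\ge1}1/(n\beta_n)<\infty$;
\item[\rm(ii)] $f^\eps$ is almost surely a multiplier of $\cH_\beta$ for every $f\in\cH_\beta$;
\item[\rm(iii)] $f^\eps$ is almost surely bounded for every $f\in\cH_\beta$.
\end{itemize}
When these conditions hold, we have, with an absolute constant $C$,
\begin{equation}\label{E:CSU}
\EE\|f^\eps\|_{M(\cH_\beta)}^2\le CK^2\Bigl(\frac1{\beta_0}+\sum_{n\ge1}\frac1{n\beta_n}\Bigr)\|f\|_\beta^2.
\end{equation}
\end{theorem}

\begin{remarks}
(1) The weights $(n+1)^a$ with $a>0$ satisfy (i), so we recover the theorem of \cite{CSU}, now in all dimensions at once.
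The weights $(\log(n+2))^a$ satisfy (i) exactly when $a>1$.

(2) The theorem remains true with an independent sign for each monomial, by Remark (2) after Theorem~\ref{T:main} and because the counterexample below depends only on $z_1$.
\end{remarks}

\begin{proof}
Let $n_0:=0$ and $n_i:=2^{2^{i-1}}$ for $i\ge1$. Put
\[
J_i:=[n_i,n_{i+1}),\qquad S:=\sum_{i\ge0}\frac{2^i}{\beta_{n_i}}.
\]
For $i\ge1$, the sum of $1/n$ over $J_i$ is comparable to $2^i$.
As $\beta$ is monotone, $S$ is therefore comparable, with absolute constants, to the bracket in \eqref{E:CSU}.
For a set $J$ of integers, write $h_J:=\sum_{n\in J}h_n$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:blocks}
\sum_{i\ge0}2^{i/2}\|h_{J_i}\|\le S^{1/2}\|h\|_\beta
\qquad(h\in\cH_\beta).
\end{equation}

Suppose that (i) holds.
As before, it is enough to prove \eqref{E:CSU} for polynomials $f$, and (ii) then follows.
We use Corollary~\ref{C:degree} in $H^2_d$ twice, noting that $\log(2\pi n_{i+1})\le C2^i$.
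Applied with $q=f_{J_i}$, and combined with Minkowski's inequality and \eqref{E:blocks}, it gives
\begin{equation}\label{E:first}
\EE\|f^\eps\|_{M(H^2_d)}^2\le CS\|f\|_\beta^2.
\end{equation}
Applied instead to the pieces $g_{J_i}$ of a polynomial $g$, it gives, for each polynomial $q$,
\begin{equation}\label{E:second}
\|q^\eps g\|^2\le C\Lambda S\|q\|^2\|g\|_\beta^2,
\end{equation}
where $\Lambda$ does not depend on $g$, and $\EE\Lambda\le4$.

Now let $D_0:=\{0\}$ and $D_j:=[2^{j-1},2^j)$ for $j\ge1$.
Set $E_0:=D_0$ and $E_j:=D_{j-1}\cup D_j$, and let $F_j$ be the set of non-negative integers lying below $E_j$.
If $n+n'\in D_j$, then either $n'\in E_j$, or else $n'\in F_j$ and $n\in E_j$. Consequently, for each polynomial $g$,
\[
(f^\eps g)_{D_j}=\bigl(f^\eps g_{E_j}+f^\eps_{E_j}\,g_{F_j}\bigr)_{D_j}.
\]
Let $\beta_j^*$ be the maximum of $\beta$ on $D_j$.
Then $\beta_j^*\le K^2\beta_n$ for $n\in E_j$, and each $n$ belongs to at most two of the sets $E_j$.
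Using \eqref{E:second} with $q=f_{E_j}$, and calling the corresponding random variable $\Lambda_j$, we obtain
\begin{align*}
\|f^\eps g\|_\beta^2
&\le2\sum_j\beta_j^*\bigl(\|f^\eps g_{E_j}\|^2+\|f^\eps_{E_j}g_{F_j}\|^2\bigr)\\
&\le\Bigl(4K^2\|f^\eps\|_{M(H^2_d)}^2+CS\sum_j\Lambda_j\beta_j^*\|f_{E_j}\|^2\Bigr)\|g\|_\beta^2.
\end{align*}
By \eqref{E:first}, the last bracket has expectation at most $CK^2S\|f\|_\beta^2$.
Since polynomials are dense in $\cH_\beta$, this proves \eqref{E:CSU}.

Evidently (ii) implies (iii). It remains to show that, if $S=\infty$, then (iii) fails.
In this case we can choose $s_i\ge0$ such that
\[
\sum_{i\ge1}\beta_{n_i}s_i^2<\infty
\qquad\text{and}\qquad
\sum_{i\ge1}2^{i/2}s_i=\infty.
\]
Put $c_n:=s_i/\sqrt{n_i}$ for $n_i\le n<2n_i$ and $i\ge1$, and $c_n:=0$ otherwise.
By the doubling condition, $f:=\sum c_nz_1^n$ belongs to $\cH_\beta$.

Let $t_i:=(\sum_{l\ge i}s_l^2)^{1/2}$.
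If $2\pi/n_i\le|\theta|\le\pi$ and $l\ge i$, then
\[
\Bigl|\sum_{n_l\le n<2n_l}e^{in\theta}\Bigr|\le\frac{\pi}{|\theta|}\le\frac{n_l}2,
\]
so the $l$-th block contributes at least $s_l^2$ to $\delta(\theta)^2$.
Thus $\delta(\theta)\ge t_i$ for these $\theta$, and $\mu(t)\le2/n_i$ whenever $t<t_i$.
Summing by parts, we get
\[
C\,\cI(c)\ge\sum_{i\ge2}2^{i/2}(t_i-t_{i+1})\ge(1-2^{-1/2})\sum_{i\ge2}2^{i/2}t_i=\infty.
\]
By Theorem~\ref{T:MP}, condition (iii) fails for this $f$.
\end{proof}

\section{More general summands}\label{S:general}

So far, each random sign has been attached to a homogeneous polynomial.
We now drop this restriction.
The resulting estimate says that the multipliers of degree at most $N$ form a space of type $2$, with a constant that depends only on $N$.

\begin{theorem}\label{T:type}
Let $\cH$ be a circular complete Pick space, and let $\phi_1,\dots,\phi_r\in\cH$ be polynomials of degree at most $N$. Then
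\[
\EE\Bigl\|\sum_j\eps_j\phi_j\Bigr\|_{M(\cH)}^2\le C\log(N+2)\sum_j\|\phi_j\|_{M(\cH)}^2,
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
The logarithm is needed, as one sees by taking $\phi_j=z^j$ in the Hardy space.
No dimension-free estimate of this kind holds for the supremum norm on $\BB_d$, even for $N=2$, since $z_1^2,\dots,z_d^2$ span an isometric copy of $\ell^\infty_d$.
\end{remark}

The proof depends on the fact that the norm of an element of $\cP$ can be detected from the single vector $\Omega$.

\begin{lemma}\label{L:vacuum}
Let $X\in\cP$ have degree at most $N$, let $T:=X^*X$, and let $p\ge1$ be an integer. Then
\[
\|X\|^2\le8(pN+1)^{1/p}\|T^p\Omega\|^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $\rho:=\|T^p\Omega\|^{1/p}$. If $\rho=0$, then $X\Omega=0$ and so $X=0$; thus we may suppose that $\rho>0$.
By the spectral theorem and H\"older's inequality, $\|T^k\Omega\|\le\rho^k$ for $k\le p$.
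Set $s_0:=1/(8\rho(pN+1)^{1/p})$, and, for $0\le s\le s_0$, define
\[
u:=\sum_{k=0}^{p-1}s^kT^k\Omega,
\qquad
e:=s^pT^p\Omega.
\]
These vectors have degree at most $pN$, and $(I-sT)u=\Omega-e$. Furthermore,
\[
\|u\|\le8/7,\qquad u_0:=\langle u,\Omega\rangle\ge1,\qquad\|e\|\le\frac{1}{8(pN+1)}.
\]

Consider the self-adjoint operator
\[
Q:=L_u^*(I-sT)L_u=L_u^*L_u-s(XL_u)^*(XL_u).
\]
It belongs to $\cT$, so it is determined by $Q\Omega=u_0\Omega-y$, where $y:=L_u^*e$. Specifically,
\[
Q=u_0I-\bigl(L_y+L_y^*-\langle y,\Omega\rangle I\bigr).
\]
By two applications of \eqref{E:crude}, the bracket has norm at most $3(pN+1)\|u\|\,\|e\|<1/2$.
Hence $L_u^*L_u\ge Q\ge\frac12I$.

The operators $L_u$ are thus uniformly bounded below.
They depend continuously on $s$, and $L_u=I$ when $s=0$, so they are all invertible.
From $Q\ge0$ we now conclude that $I-s_0T\ge0$, which is the desired inequality.
\end{proof}

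\begin{proof}[Proof of Theorem~\ref{T:type}]
Every multiplier $\phi$ of $\cH$ can be written as $\pi x$, where $L_x$ is bounded on $\cF$ and $\|L_x\|=\|\phi\|_{M(\cH)}$.
This is the lifting theorem of Davidson and Pitts \cite{DP} and Arias and Popescu \cite{AP}; see also \cite{AM}.
We lift $\phi_j$ in this way, and average the rotations $(L_x)_\theta$ against a de la Vall\'ee-Poussin kernel.
This produces $\Phi_j\in\cP$ of degree at most $2N$, with $\pi(\Phi_j\Omega)=\phi_j$ and $\|\Phi_j\|\le3\|\phi_j\|_{M(\cH)}$.

Let $X:=\sum\eps_j\Phi_j$, let $T:=X^*X$, and let $\sigma^2:=\sum\|\Phi_j\|^2$.
Expanding $\langle T^{2p}\Omega,\Omega\rangle$ and using \eqref{E:moments}, we get
\[
\EE\|T^p\Omega\|^2\le\EE\Bigl(\sum_j\eps_j\|\Phi_j\|\Bigr)^{4p}\le(2p)^{2p}\sigma^{4p}.
\]
By Lemma~\ref{L:vacuum}, it follows that
\[
\EE\|X\|^2\le\bigl(\EE\|X\|^{4p}\bigr)^{1/(2p)}\le16p\,(2pN+1)^{1/p}\sigma^2.
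\]
We take $p:=\lceil\log(N+2)\rceil$ and apply \eqref{E:lift}.
\end{proof}

Theorem~\ref{T:DA} says all that can be said in terms of the norms $\|f_n\|$.
When $d\ge2$, these norms do not decide the matter for a given $f$, and by Theorem~\ref{T:example} neither does boundedness.
There is, however, a natural necessary condition.
If $f^\eps$ is almost surely a multiplier, then, since rotations preserve the multiplier norm, $\sum\eps_n\langle f_ng,h\rangle z^n$ is almost surely bounded on the disk for all $g,h\in H^2_d$.

\begin{question}
Suppose that $f\in H^2_d$, and that the sequence $(|\langle f_ng,h\rangle|)$ has finite entropy integral for all $g,h\in H^2_d$.
Must $f^\eps$ almost surely be a multiplier of $H^2_d$?
\end{question}

Lastly, Corollary~\ref{C:degree} supplies signs for which $\|\sum_{n<N}\pm f_n\|_{M(H^2_d)}$ is $O(\sqrt{N\log N})$ whenever $\|f_n\|\le1$.
When $d=1$, Spencer's theorem \cite{Sp} shows that a careful choice of signs removes the logarithm.

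\begin{question}
Can the logarithm be removed in every dimension, with an absolute constant?
\end{question}

\end{document}
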